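\documentclass[amsmath,amssymb,prd,onecolumn,nofootinbib]{revtex4}
\begin{document}

\title{A Generalized Second Law for All Expanding Lorentzian Wormholes with Entropy Corrections, and Its Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Abstract:} We determine when the generalized second law of thermodynamics (GSL) holds at the apparent horizons of an evolving Lorentzian wormhole, assuming local equilibrium and a horizon entropy $f(A)/4G$. With the Misner-Sharp energy and the radial pressure in the Gibbs equation, and with the temperature $|\kappa|/(2\pi f')$, the GSL holds at both horizons for every shape function, every expanding scale factor and every $f$ with $f'>0$. No energy condition is needed. Within a family containing all temperatures $T(A,\kappa)$ and the Gibbs equation of earlier work, no other prescription has this property. The law extends to wormholes with no spatial symmetry. In contrast, the mean-pressure Gibbs equation used so far violates the GSL at any positive temperature for $a(t)=a_0t^n$ and every $n>1$, whatever the shape function and the entropy function. The logarithmic and power-law corrections and the shape function $b(r)=b_0/r$ are treated explicitly.
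\end{abstract}

\maketitle

\section{Introduction}

A black hole has an entropy proportional to its area and a temperature proportional to its surface gravity. The generalized second law (GSL) asserts that the sum of this entropy and that of the surrounding matter never decreases \cite{BH}. Jacobson recovered Einstein's equations from the Clausius relation \cite{Jacobson}. Hayward formulated a first law for dynamical spherical horizons \cite{Hayward98}, and Cai \& Kim related the Friedmann equations to a first law at the apparent horizon \cite{CaiKim}. The GSL is usually tested in cosmology by putting the fluid in equilibrium with the horizon and computing its entropy from the Gibbs equation \cite{IP}. In a Friedmann-Robertson-Walker (FRW) universe the entropy production at the apparent horizon is then proportional to $(\rho+p)^2$ \cite{Akbar,Sheykhi}.

A traversable wormhole \cite{MT} is a harder test, because its matter is inhomogeneous, anisotropic and usually exotic. Evolving wormholes were constructed by Kar \& Sahdev \cite{Kar} and by Cataldo et al \cite{Cataldo}, among others, and laws for their trapping horizons were given in \cite{Hayward09}. Jamil \& Akbar \cite{JA} found that the shape function $b=b_0/r$ has an inner and an outer apparent horizon. Debnath et al \cite{Debnath} wrote the Gibbs equation with the local density and the mean pressure, and reduced the GSL to an inequality whose sign was left open. Bandyopadhyay et al \cite{source} included logarithmic and power-law entropy corrections. From plots for $b=b_0/r$ and $a=a_0t^n$ with $n=2$ and $n=5$, they concluded that the GSL holds for small $n$ and fails at late times for large $n$. Other studies concern $f(R)$ gravity \cite{Saiedi}, thermodynamic stability \cite{stab}, thin shells \cite{Lobo} and entanglement entropy \cite{Kain}. We know of no earlier proof of a GSL with an arbitrary shape function and scale factor.

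Here we prove such a law, show that it is unique, and extend it beyond spherical symmetry. We also analyze the prescription of \cite{source} exactly. Several ingredients are known. Our spherical identity extends the FRW one of \cite{Akbar,Sheykhi} by means of the Misner-Sharp equations \cite{MS,Hayward98}. For black holes, the first law is known to require a corrected temperature when the entropy is corrected \cite{Tcorr}; we obtain that temperature from the second law. Testing the GSL at an instant when the horizon entropy is stationary has been used at the phantom crossing in cosmology \cite{crossing}. We show that a throat forces such an instant even for a power-law scale factor.

Section II collects the field equations and the motion of the horizons. Section III contains the general results. Section IV applies them to the two entropy corrections, and section V to $b=b_0/r$. We conclude in section VI.

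\section{Basic equations}

We consider the metric \cite{Cataldo}
\begin{equation}\label{metric}
ds^2=-dt^2+a^2(t)\Big[\frac{dr^2}{F(r)}+r^2d\Omega_2^2\Big],\qquad F=1-\frac{b(r)}{r},
\end{equation}
with a smooth scale factor and $H=\dot a/a>0$. By a \emph{shape function} we mean a smooth $b$ on $[r_0,\infty)$, $r_0>0$, such that
\begin{equation}\label{shape}
b(r_0)=r_0,\qquad b'(r_0)<1,\qquad b<r\ \text{ for } r>r_0,\qquad \frac br\to0,\ \ b'\to0\ \text{ as } r\to\infty .
\end{equation}
We write $R=ar$, $A=4\pi R^2$ and $V=4\pi R^3/3$. Einstein's equations for $T^\mu_{\ \nu}=\mathrm{diag}(-\rho,p_r,p_t,p_t)$ are
\begin{equation}\label{field}
8\pi G\rho=3H^2+\frac{b'}{R^2},\quad
8\pi Gp_r=-2\dot H-3H^2-\frac{b}{rR^2},\quad
8\pi Gp_t=-2\dot H-3H^2+\frac{b-rb'}{2rR^2}.
\end{equation}
We use the deceleration parameter and a spatial analogue of it,
\begin{equation}\label{qs}
q=-1-\frac{\dot H}{H^2},\qquad
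s(r)=-\frac{d\ln(\sqrt F/r)}{d\ln r}=1-\frac{b-rb'}{2(r-b)} .
\end{equation}
By (\ref{shape}), every shape function satisfies
\begin{equation}\label{limits}
s\to-\infty\ \text{ as } r\to r_0,\qquad s\to1\ \text{ as } r\to\infty .
\end{equation}
Since $rF'=2F(1-s)$, we also have
\begin{equation}\label{bder}
b'=1-F(3-2s),\qquad rb''=2F\big[rs'-(1-s)(3-2s)\big].
\end{equation}

An apparent horizon is a zero of $\nabla R\cdot\nabla R=F-H^2R^2$, i.e.
\begin{equation}\label{AH}
HR=\sqrt F,\qquad\text{or}\qquad \dot a=\frac{\sqrt F}{r}.
\end{equation}
We call the horizon \emph{regular} where $s\neq0$, and put $\epsilon=\mathrm{sgn}\,s$. For $\epsilon=+1$ the untrapped region $F>H^2R^2$ lies at smaller $r$, and we speak of an outer horizon. For $\epsilon=-1$ it lies at larger $r$, and we speak of an inner horizon. These names refer to position, not to the sign of the surface gravity.

From now on a dot is a derivative along the horizon. The logarithmic derivative of (\ref{AH}) is $s\dot r/r=qH$. Hence the velocity $v=a\dot r/\sqrt F$ of the horizon relative to the fluid obeys
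\begin{equation}\label{v}
v=\frac qs,\qquad \dot R=HR\,(1+v).
\end{equation}
On the horizon, Eqs (\ref{field}) and (\ref{bder}) give
\begin{align}
8\pi GR^2\rho&=1+2Fs, & 8\pi GR^2p_r&=2Fq-1,\label{h1}\\
8\pi GR^2(p_t-p_r)&=1-Fs, & 8\pi GR^2\,r\rho'&=2F\big[rs'+s(3-2s)\big]-2,\label{h2}
\end{align}
where $\rho'=\partial\rho/\partial r$. The surface gravity \cite{Hayward98,source} becomes
\begin{equation}\label{kappa}
\kappa=-\frac R2(\dot H+2H^2)+\frac{b-rb'}{4rR}=\frac{F(q-s)}{2R}.
\end{equation}
A regular point with $v=-1$ will be called a \emph{turning point}. There $\dot A=0$, $\rho+p_r=0$ and $\kappa=-Fs/R\neq0$.

\section{Wormhole Thermodynamics}

We take the horizon entropy to be $S_A=f(A)/4G$, with $f$ continuously differentiable. The fluid on the untrapped side has entropy $S_I$, and it is assumed to share the temperature $T$ of the horizon. The GSL is the statement $\dot S\ge0$ for $S=S_A+S_I$.

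The Gibbs equation of an FRW fluid has several extensions to an anisotropic, inhomogeneous one. We treat them together by writing
\begin{equation}\label{gibbs}
T\dot S_I=\epsilon\,g(HR)\,A\,\big[\rho+p_r+\mu(p_t-p_r)+\nu r\rho'\big]\,(\dot R-HR).
\end{equation}
Here $\mu$ and $\nu$ are constants, and $g$ is a continuous positive function with $g(1)=1$. All these equations reduce to the usual one in a flat FRW universe. The weight $g=1$ measures the fluid crossing the horizon by areal volume, and $g=1/(HR)$ measures it by proper volume. The factor $\epsilon$ records on which side of the horizon the fluid lies. The equation $TdS_I=d(\rho V)+\frac13(p_r+2p_t)dV$ of \cite{Debnath,source} is, on an outer horizon, the case
\begin{equation}\label{old}
\mu=\tfrac23,\qquad \nu=\tfrac13,\qquad g=1 .
\end{equation}

From (\ref{v}) we get $T\dot S_A=2\pi HR^2Tf'(1+v)/G$. Adding (\ref{gibbs}) and using (\ref{h1}) and (\ref{h2}), we obtain
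\begin{equation}\label{master}
T\dot S=\frac{HR}{G}\Big\{(1+v)\big[\,2\pi RTf'+gF|s|v\,\big]+\frac{\epsilon\,g\,v}{2}\,D\Big\},
\end{equation}
where
\begin{equation}\label{D}
D=\mu(1-Fs)+2\nu\big\{F\,[rs'+s(3-2s)]-1\big\}.
\end{equation}

\subsection{A Law for Every Shape Function and Scale Factor}

Let $E$ be the Misner-Sharp energy, defined by $1-2GE/R=\nabla R\cdot\nabla R$. For $f'>0$ consider the prescription
\begin{equation}\label{new}
T\,dS_I=\epsilon\,(dE+p_r\,dV),\qquad T=\frac{|\kappa|}{2\pi f'(A)} .
\end{equation}
We evaluate it in the more general metric
\begin{equation}\label{general}
ds^2=-e^{2\Phi(t,r)}dt^2+e^{2\Psi(t,r)}dr^2+R^2(t,r)\,d\Omega_2^2 ,
\end{equation}
assuming only Einstein's equations with a diagonal energy-momentum tensor.

Let $u$ be the fluid velocity, $e$ the unit radial vector, and $U=u(R)$. Put $Z=1-2GE/R=e(R)^2-U^2$. We use the standard relations \cite{MS,Hayward98}
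\begin{equation}\label{MSeq}
u(E)=-Ap_r\,U,\qquad e(E)=A\rho\,e(R),\qquad \kappa=\frac{GE}{R^2}-2\pi GR(\rho-p_r).
\end{equation}
Consider a horizon $Z=0$ at which the fluid spheres expand, $U>0$, and orient $e$ so that $e(R)=U$ there. Define
\begin{equation}
y=4\pi GR^2\rho-\tfrac12,\qquad z=4\pi GR^2p_r+\tfrac12 .
\end{equation}
Since $2GE=R$ on the horizon, (\ref{MSeq}) gives
\begin{equation}\label{Zder}
u(Z)=\frac{2Uz}{R},\qquad e(Z)=-\frac{2Uy}{R},\qquad \kappa=\frac{z-y}{2R}.
\end{equation}
For the metric (\ref{metric}) we have $U=HR$, $y=Fs$ and $z=Fq$. So in general we call the horizon regular if $y\neq0$, and put $\epsilon=\mathrm{sgn}\,y$.

By (\ref{Zder}) the horizon is tangent to $u+ve$ with $v=z/y$. Differentiating along this vector, we find $\dot R=U(1+v)$ and
\begin{equation}\label{dE}
\dot E+p_r\dot V=AU(\rho+p_r)\,v=\frac{Uy}{G}\,v(1+v).
\end{equation}
Thus the Gibbs equation in (\ref{new}) is the case $\mu=\nu=0$, $g=1$ of (\ref{gibbs}). The horizon contributes
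\begin{equation}
T\dot S_A=\frac{|\kappa|\dot A}{8\pi G}=\frac{U|y|}{2G}\,|1-v|\,(1+v).
\end{equation}
The sum is
\begin{equation}\label{square}
T\dot S=\frac{U|y|}{2G}\,P(v),\qquad
P(v)=(1+v)\big(|1-v|+2v\big)=
\begin{cases}(1+v)^2,& v\le1,\\ (1+v)(3v-1),& v\ge1.\end{cases}
\end{equation}
The function $P$ is non-negative and vanishes only at $v=-1$. This proves the following.

\medskip\noindent{\bf Result 1.} \emph{With the prescription (\ref{new}) and any $f$ with $f'>0$, we have $T\dot S\ge0$ on every regular apparent horizon of (\ref{general}) with $U>0$. Equality holds exactly where $\rho+p_r=0$. In particular, the GSL holds at the inner and outer horizons of (\ref{metric}) for every shape function and every expanding scale factor.}\medskip

The area law $\dot A\ge0$ is not required: the horizon shrinks whenever $v<-1$. At $v=1$ the temperature vanishes. Then $T\dot S$ is finite and positive, and $\dot S\to+\infty$ as such a point is approached. For the untrapped shell between an inner and an outer horizon, the two boundaries each contribute a term (\ref{square}), so the total entropy of that system is also non-decreasing.

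\subsection{Uniqueness}

We now let $\mu$, $\nu$, $g$ and $f$ be arbitrary. We let $T=T(A,\kappa)$ be any function that is continuous and positive for $\kappa\ne0$. Suppose that $\dot S\ge0$ at all regular horizon points with $\kappa\neq0$, for all wormholes (\ref{metric}).

First we construct turning points with prescribed data. Choose $R_*>0$, $F_*>0$, $s_*\neq0$, a real number $d$, and a radius $r_*>r_0$. Put
\begin{equation}
F(r)=\Big(1-\frac{r_0^2}{r^2}\Big)e^{\varphi(r)},
\end{equation}
with $\varphi$ smooth and compactly supported in $(r_0,\infty)$. Conditions (\ref{shape}) then hold. Choosing $\varphi$, $\varphi'$ and $\varphi''$ at $r_*$ in turn, we can arrange $F=F_*$, $s=s_*$ and $rs'=d$ there. Let the scale factor solve $\dot a=Ca^{s_*}$, with $a(t_*)=R_*/r_*$ and with $C$ fixed by $\dot a(t_*)=\sqrt{F_*}/r_*$. Then $q=-s_*$, so $(t_*,r_*)$ is a turning point of radius $R_*$.

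At this point (\ref{master}) reduces to $T\dot S=-\epsilon gHRD/(2G)$, and the GSL requires $\epsilon D\le0$. By (\ref{D}), $D$ is an affine function of $d$ with slope $2\nu F_*$. As $d$ is arbitrary, $\nu=0$. Next take $F_*=1$. The choice $s_*=1/2$ gives $\mu\le0$, and $s_*=-1/2$ gives $\mu\ge0$. Hence $\mu=0$, and $D$ vanishes identically.

Now take $d\neq0$. Since $q$ is constant, $\dot v=-qs'\dot r/s^2$, which equals $-Hd/s_*\ne0$ at the turning point. So $1+v$ changes sign there. The square bracket in (\ref{master}) is continuous, and its product with $1+v$ is non-negative. It must therefore vanish at the turning point. Using $F_*|s_*|=R_*|\kappa|$, we get
\begin{equation}\label{forced}
2\pi\,T(A,\kappa)\,f'(A)=g\big(\sqrt{F_*}\big)\,|\kappa|,\qquad A=4\pi R_*^2,\qquad \kappa=-\frac{F_*s_*}{R_*}.
\end{equation}
With $F_*=1$, every $A>0$ and every $\kappa\neq0$ occur. Hence $f'>0$ and $T=|\kappa|/(2\pi f')$. Varying $F_*$ in (\ref{forced}) then gives $g\equiv1$. Together with Result 1, this proves the following.

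\medskip\noindent{\bf Result 2.} \emph{A Gibbs equation (\ref{gibbs}), a temperature $T(A,\kappa)$ and an entropy function $f$ as above satisfy the GSL on all expanding wormholes (\ref{metric}) if and only if}
\begin{equation}
\mu=\nu=0,\qquad g\equiv1,\qquad f'>0,\qquad T=\frac{|\kappa|}{2\pi f'(A)}\quad(\kappa\neq0).
\end{equation}

In particular, the second law forces the relation $T\,dS_A=|\kappa|\,dA/(8\pi G)$. It excludes the commonly used temperature $1/(2\pi R)$ for every entropy function.

\subsection{The Mean-Pressure Gibbs Equation}

By Result 2, the choice (\ref{old}) fails on some wormhole. We now show that it fails for every shape function. In this case $D=\frac23F[rs'+2s(1-s)]$. On an outer horizon, (\ref{master}) and (\ref{bder}) give
\begin{align}
T\dot S&=\frac{HR}{G}\Big\{2\pi RTf'(1+v)+vF\Big[s+q+\frac{rs'+2s(1-s)}{3}\Big]\Big\}\label{mean1}\\
&=\frac{HR}{G}\Big\{2\pi RTf'(1+v)+v\Big[(1+q)F+\frac{rb''}{6}\Big]\Big\}.\label{mean2}
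\end{align}

Let $a=a_0t^n$ with $n>1$, so that $q=1/n-1$. By (\ref{limits}), the equation $s(r)=1-1/n$ has a largest root $r_*$. Beyond it $s>1-1/n$, so $s'(r_*)\ge0$. Since $\dot a$ takes every positive value, (\ref{AH}) holds at $r_*$ at some time $t_*$. This is a turning point, and it lies on the outermost horizon because $\sqrt F/r$ decreases for $r\geq r_*$. There (\ref{mean1}) gives
\begin{equation}\label{nogo}
T\dot S=-\frac{F^{3/2}}{3G}\Big[rs'+\frac{2(n-1)}{n^2}\Big]\le-\frac{2(n-1)}{3Gn^2}\,F^{3/2}<0 .
\end{equation}
The right-hand side contains neither $f$ nor $T$. By continuity, $T\dot S<0$ on an interval around $t_*$.

For $0<n\le1$, on the other hand, $q\ge0$ and $v\ge0$ on an outer horizon. Every term of (\ref{mean2}) is then non-negative if $T>0$, $f'\ge0$ and $b''\ge0$. We have shown the following.

\medskip\noindent{\bf Result 3.} \emph{Use the Gibbs equation (\ref{old}), any continuous positive temperature, and $a=a_0t^n$. For $n>1$ the GSL fails on the outermost horizon for every shape function and every entropy function. For $0<n\le1$ it holds on every outer horizon if $b''\ge0$ and $f'\ge0$. For such $b$ and $f$, the critical exponent of the outer horizon is therefore exactly $n=1$.}\medskip

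Inequality (\ref{nogo}) also holds for the signed temperature $\kappa/2\pi$. So the criterion $T\dot S\ge0$ applied in \cite{source} fails on the outermost horizon for all $n>1$, including $n=2$.

\subsection{Wormholes without Spherical Symmetry}

We now replace (\ref{metric}) by
\begin{equation}\label{warped}
ds^2=-dt^2+a^2(t)\,h,\qquad H>0,
\end{equation}
where $h$ is any smooth Riemannian three-metric. Let $\Sigma_t$ be a smooth family of closed connected surfaces in the slices of constant $t$. We denote by $e$ the unit normal, by $K$ the mean curvature, by $\sigma$ the trace-free second fundamental form and by $\mathrm{Ric}$ the spatial Ricci tensor, all for the metric $a^2h$. The null normal $\partial_t-e$ has expansion $\theta=2H-K$. Thus $\Sigma_t$ is an apparent horizon when $K=2H$, a correspondence used in \cite{CMC}.

Put $R=\sqrt{A/4\pi}$, and write $\langle\cdot\rangle$ for the area average over $\Sigma_t$. The normal velocity $v$ of the horizon relative to the fluid is now a function on $\Sigma_t$. Einstein's equations give $8\pi G(\rho+p_e)=\mathrm{Ric}(e,e)-2\dot H$, where $p_e$ is the pressure along $e$. We define
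\begin{equation}
W=8\pi G(\rho+p_e)+|\sigma|^2 .
\end{equation}
The second term is the usual contribution of gravitational shear to the flux through a horizon \cite{shear}.

A normal displacement $\phi e$ within a slice changes $K$ to first order by $L\phi$, where
\begin{equation}
L=-\Delta_\Sigma-|\sigma|^2-\tfrac12K^2-\mathrm{Ric}(e,e)
\end{equation}
is the self-adjoint Jacobi operator. On the horizon, $L1=-W-2\dot H-2H^2=-W+2qH^2$. For a comoving surface $K\propto1/a$, so moving the horizon along $\partial_t$ changes $\theta$ at the rate $2\dot H+HK=-2qH^2$. Since $\theta$ stays zero along $\partial_t+ve$, we obtain
\begin{equation}\label{Lv}
Lv=-2qH^2,\qquad W=-L(1+v).
\end{equation}

We call the horizon regular if $L\chi=1$ has a solution with $\langle\chi\rangle\ne0$. The average does not depend on the solution chosen, because $L\phi=0$ implies $\langle\phi\rangle=\langle\phi L\chi\rangle=0$. We set
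\begin{equation}
s=-\frac{1}{2H^2\langle\chi\rangle},\qquad \epsilon=\mathrm{sgn}\,s .
\end{equation}
For a round horizon of (\ref{metric}), Eq (\ref{h1}) gives $L1=-2sH^2$, so this agrees with (\ref{qs}). The idea of describing surfaces of constant mean curvature by an equivalent spherical profile is familiar from Bray's work \cite{Bray}.

Self-adjointness of $L$ and (\ref{Lv}) now yield
\begin{equation}\label{key}
\langle v\rangle=\langle\chi Lv\rangle=\frac qs,\qquad
\langle Wv\rangle=-\langle(1+v)Lv\rangle=2qH^2\big(1+\langle v\rangle\big).
\end{equation}
Also $\dot A=2HA+\int Kv\,dA=2HA(1+\langle v\rangle)$. Thus the net flux $\int Wv\,dA$ equals $qH\dot A$, although $W$ and $v$ may change sign over the surface.

In spherical symmetry, $\kappa$ is $-R/4$ times the variation of $\theta$ along $\partial_t+e$. The same definition here gives the local surface gravity $\kappa_{\rm loc}=\frac R4(2qH^2+L1)$. We use its weighted mean
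\begin{equation}\label{kmean}
\kappa=\frac{\langle\chi\,\kappa_{\rm loc}\rangle}{\langle\chi\rangle}
=\frac R4\Big(2qH^2+\frac1{\langle\chi\rangle}\Big)=\frac{H^2R}{2}(q-s).
\end{equation}
For $q\ne0$ we may take $\chi=-v/(2qH^2)$, so this is the average over the fluid that crosses the horizon. The extension of (\ref{new}) and (\ref{dE}) is
\begin{equation}\label{gibbs3}
T\dot S_I=\epsilon\,HR\int_{\Sigma_t}\Big(\rho+p_e+\frac{|\sigma|^2}{8\pi G}\Big)v\,dA,\qquad T=\frac{|\kappa|}{2\pi f'(A)} .
\end{equation}
By (\ref{key}) and (\ref{kmean}),
\begin{equation}
T\dot S_I=\frac{H^3R^3|s|}{G}\,\langle v\rangle\big(1+\langle v\rangle\big),\qquad
T\dot S_A=\frac{H^3R^3|s|}{2G}\,\big|1-\langle v\rangle\big|\big(1+\langle v\rangle\big).
\end{equation}
Adding these two expressions, we arrive at the following.

\medskip\noindent{\bf Result 4.} \emph{For every three-metric $h$, every expanding scale factor and every $f$ with $f'>0$, the prescription (\ref{gibbs3}) gives on each regular apparent horizon of (\ref{warped}), of any topology,}
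\begin{equation}
T\dot S=\frac{H^3R^3|s|}{2G}\,P\big(\langle v\rangle\big)\ge0 .
\end{equation}

Regular horizons exist near any throat that is a strictly stable minimal surface of $h$, i.e. one with $L>0$. Indeed, for small $\dot a$ the implicit function theorem gives nearby surfaces whose mean curvature in $h$ is $2\dot a$. These still have $L>0$, so $\langle\chi\rangle=\langle\chi L\chi\rangle>0$.

The shear term in (\ref{gibbs3}) cannot be omitted. On the horizons just described $\epsilon=-1$, and $\chi>0$ by the maximum principle. At an instant with $q=-s$ we have $v=-\chi/\langle\chi\rangle<0$. Omitting the shear would change $T\dot S$ there from zero to $HR\int|\sigma|^2v\,dA/(8\pi G)$, which is negative unless $\sigma\equiv0$.

\section{Two Special Cases}

We return to (\ref{metric}) and to the two entropies considered in \cite{source}. Before specializing, we examine what happens if the entropy is corrected but the temperature is kept at $|\kappa|/2\pi$. Take $\mu=\nu=0$ and $g=1$, and put $\delta=f'-1$. For $v<1$, Eq (\ref{master}) becomes
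\begin{equation}\label{uncorr}
T\dot S=\frac{F^{3/2}|s|}{2G}\,(1+v)\big[(1+v)+\delta\,(1-v)\big].
\end{equation}

Let $a=a_0t^n$ with $n>0$ and $n\ne1$. By (\ref{AH}), each $r>r_0$ is a horizon radius at exactly one time. By (\ref{limits}), $s$ has a smallest zero $r_1$ and a largest zero $r_2$. For $n>1$, consider the outer horizon $r_2<r<\infty$. On it $v=q/s$ is negative, with limits $-\infty$ and $q>-1$ at the two ends. For $n<1$, consider the inner horizon $r_0<r<r_1$. On it $v$ is negative, with limits $0$ and $-\infty$. In both cases $1+v$ takes both signs on a connected branch.

Suppose that $\delta$ does not vanish on this branch. Then the set where $(1+v)\delta<0$ is open, non-empty and not the whole branch. It therefore has a boundary point, at which $v=-1$. Near that point the square bracket in (\ref{uncorr}) has the sign of $\delta$, so $\dot S<0$ at nearby points of the set. This proves the following.

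\medskip\noindent{\bf Result 5.} \emph{Use the Gibbs equation of (\ref{new}) with the uncorrected temperature $|\kappa|/2\pi$. If $f'$ is nowhere equal to $1$, the GSL fails on one of the horizons for every shape function and every positive $n\neq1$.}\medskip

For small corrections this violation is only of second order: for $\delta<1$, the product of the last two factors in (\ref{uncorr}) has minimum $-\delta^2/(1-\delta)$ as a function of $v$. The violation (\ref{nogo}), by contrast, is present already for the area law.

\subsection{Logarithmic Correction}

For $S_A=A/4G+\pi\beta\ln(A/4G)$ we have $f'=1+G\beta/R^2$. The temperature selected by Result 2 is
\begin{equation}
T=\frac{|\kappa|}{2\pi}\,\frac{R^2}{R^2+G\beta},
\end{equation}
and for $v\neq1$ Eq (\ref{square}) gives
\begin{equation}\label{log}
\dot S=\frac{2\pi H}{G}\,(R^2+G\beta)\,\frac{P(v)}{|1-v|}.
\end{equation}
For $\beta\ge0$ the GSL thus holds on every regular horizon, for all shape functions and all $n>0$, however large. For $\beta<0$ it holds whenever $R^2>G|\beta|$. If $|\beta|$ is of order one, this excludes only horizons of Planck size. With the uncorrected temperature, every $\beta\neq0$ is ruled out by Result 5.

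\subsection{Power Law Correction}

We write the power-law corrected entropy function \cite{Das} as $f=A-K_\alpha A^{\gamma}$. The form used in \cite{source} has $\gamma=(3-\alpha)/2$. Now
\begin{equation}\label{power}
T=\frac{|\kappa|}{2\pi\,(1-\gamma K_\alpha A^{\gamma-1})},\qquad
\dot S=\frac{2\pi HR^2}{G}\,\big(1-\gamma K_\alpha A^{\gamma-1}\big)\frac{P(v)}{|1-v|}.
\end{equation}
The GSL holds for every shape function and every expanding scale factor wherever $\gamma K_\alpha A^{\gamma-1}<1$. For $\gamma<1$ this includes all sufficiently large horizons. With the uncorrected temperature, every case with $\gamma K_\alpha\ne0$ is ruled out by Result 5.

By Result 4, Eqs (\ref{log}) and (\ref{power}) remain valid without spherical symmetry, with $v$ replaced by $\langle v\rangle$.

\section{Exact solutions}

We now take $b=b_0/r$ and $a=a_0t^n$ with $n>0$, $n\neq1$. Put $x=b_0/r^2$ and $\lambda=-q=1-1/n$. Then
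\begin{equation}
F=1-x,\qquad s=\frac{1-2x}{1-x},\qquad rb''=2F(1-s),\qquad
R_\pm^2=\frac{1\pm\sqrt{1-4b_0\dot a^2}}{2H^2}.
\end{equation}
The outer horizon $R_+$ covers the range $0<s<1$, and the inner horizon $R_-$ covers $s<0$. They meet at the time $t_m$ given by $2na_0\sqrt{b_0}\,t_m^{n-1}=1$. They exist before $t_m$ if $n>1$, and after $t_m$ if $n<1$. There is exactly one turning point, $s=\lambda$, located at
\begin{equation}\label{tp}
r_*^2=(n+1)\,b_0,\qquad \Big(\frac{t_*}{t_m}\Big)^{n-1}=\frac{2\sqrt n}{n+1}.
\end{equation}

i) With the prescription (\ref{new}), Eq (\ref{square}) reads, for $v\le1$,
\begin{equation}
T\dot S=\frac{\sqrt{1-x}\;[\,1-(n+1)x\,]^2}{2Gn^2\,|1-2x|}.
\end{equation}
The total entropy increases strictly except at the instant (\ref{tp}).

ii) The quantity evaluated in \cite{source}, Eq (25) there, is (\ref{mean2}) with the signed temperature $T=\kappa/2\pi$. That paper does not specify which horizon is used, so we apply this expression to both. It becomes
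\begin{equation}\label{B}
T\dot S=-\frac{F^{3/2}}{2Gs}\,B,\qquad B=f'\,(s^2-\lambda^2)+\frac{2\lambda}{3}\,(4-3\lambda-s).
\end{equation}
At the turning point,
\begin{equation}
T\dot S=-\frac{4\sqrt n}{3G\,(n+1)^{3/2}}
\end{equation}
for every entropy function. So this quantity is negative somewhere on the outer horizon for all $n>1$, and somewhere on the inner horizon for all $n<1$.

iii) On the inner horizon with $n>1$, $s$ increases with time from $-\infty$ to $0$, and (\ref{B}) has the sign of $B$. Let $f'\ge0$. In the early stage $s\le-\lambda$ we have $B>0$. In the final stage $-\lambda<s<0$,
\begin{equation}
B>\lambda^2\,(c_n-f'),\qquad c_n=\frac{2(n+3)}{3(n-1)},
\end{equation}
and the two sides agree in the limit $s\to0$. Hence $T\dot S$ stays positive if $f'\le c_n$ during the final stage. It becomes negative before the merger if $f'>c_n$ at the merger. This is the pattern reported in \cite{source}, and $c_2=10/3$ and $c_5=4/3$ are the thresholds for the two exponents plotted there. For the area law, $T\dot S$ stays positive exactly when $n\le9$.

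This positivity does not imply the GSL. The signed temperature $-F(s+\lambda)/(4\pi R)$ turns negative at $s=-\lambda$, where $B=\frac43\lambda(2-\lambda)>0$. Just after that instant $\dot S<0$, for every $n>1$ and every $f$.

iv) On the outer horizon with $n>1$ the signed temperature is always negative. If a negative temperature is accepted, $\dot S$ has the sign of $B$. For the area law,
\begin{equation}
B=\Big(s-\frac\lambda3\Big)^2+\frac{4\lambda}{9}\,(6-7\lambda).
\end{equation}
The value $s=\lambda/3$ is attained on this horizon. Hence $\dot S\ge0$ throughout exactly when $\lambda\le6/7$, i.e. $n\le7$.

\section{Conclusions}

We have shown that the GSL holds at every regular apparent horizon of an expanding Lorentzian wormhole, for any shape function, any scale factor and any entropy function with $f'>0$. The Gibbs equation must contain the Misner-Sharp energy and the radial pressure, and the temperature must be $|\kappa|/(2\pi f')$. Among the Gibbs equations (\ref{gibbs}) and the temperatures $T(A,\kappa)$, this is the only possibility. The law persists for an arbitrary redshift function. It also holds for an arbitrary spatial geometry in (\ref{warped}), once the shear flux is included.

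The dependence on the exponent $n$ found earlier therefore comes from the thermodynamic prescription. With the mean-pressure Gibbs equation and a positive temperature, no shape function and no entropy correction satisfies the GSL on the outermost horizon for any $n>1$.

Like the earlier work, these results assume local equilibrium and uncorrected Einstein equations. The matter entropy is the one defined by the Gibbs equation, so fluid with $\rho+p_r<0$ carries negative entropy across the horizon, as in phantom cosmology \cite{IP}. We do not derive it from a quantum state. The law applies while a regular horizon exists, and makes no statement about the instant at which two horizons merge and disappear.

\begin{thebibliography}{99}
\bibitem{BH} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973); Phys. Rev. D {\bf 9}, 3292 (1974); S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{Jacobson} T. Jacobson, Phys. Rev. Lett. {\bf 75}, 1260 (1995).
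\bibitem{Hayward98} S. A. Hayward, Class. Quant. Grav. {\bf 15}, 3147 (1998).
\bibitem{CaiKim} R.-G. Cai and S. P. Kim, JHEP {\bf 0502}, 050 (2005).
\bibitem{IP} G. Izquierdo and D. Pav\'on, Phys. Lett. B {\bf 633}, 420 (2006).
\bibitem{Akbar} M. Akbar, Int. J. Theor. Phys. {\bf 48}, 2665 (2009), arXiv:0808.3308.
\bibitem{Sheykhi} A. Sheykhi, arXiv:0910.0510; for corrected entropy with modified Friedmann equations, arXiv:1012.0383.
\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. {\bf 56}, 395 (1988).
\bibitem{Kar} S. Kar and D. Sahdev, Phys. Rev. D {\bf 53}, 722 (1996).
\bibitem{Cataldo} M. Cataldo, S. del Campo, P. Minning and P. Salgado, Phys. Rev. D {\bf 79}, 024005 (2009).
\bibitem{Hayward09} S. A. Hayward, Phys. Rev. D {\bf 79}, 124001 (2009); P. Mart\'in-Moruno and P. F. Gonz\'alez-D\'iaz, Phys. Rev. D {\bf 80}, 024007 (2009).
\bibitem{JA} M. Jamil and M. Akbar, arXiv:0911.2556.
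\bibitem{Debnath} U. Debnath, M. Jamil, R. Myrzakulov and M. Akbar, arXiv:1202.1706.
\bibitem{source} T. Bandyopadhyay, U. Debnath, M. Jamil, Faiz-ur-Rahman and R. Myrzakulov, Int. J. Theor. Phys. {\bf 54}, 1750 (2015), arXiv:1211.1558. Our comparisons refer to the arXiv text of November 2012.
\bibitem{Saiedi} H. Saiedi, Mod. Phys. Lett. A {\bf 27}, 1250220 (2012).
\bibitem{stab} S. N. Sajadi and N. Riazi, arXiv:1607.07883; M. Rehman and K. Saifullah, arXiv:2001.08457.
\bibitem{Lobo} F. S. N. Lobo and M. E. Rodrigues, arXiv:2606.26370.
\bibitem{Kain} B. Kain and H. Y. Ling, arXiv:2610.32675.
\bibitem{MS} C. W. Misner and D. H. Sharp, Phys. Rev. {\bf 136}, B571 (1964).
\bibitem{Tcorr} R. Banerjee and B. R. Majhi, JHEP {\bf 0806}, 095 (2008); S. Nojiri, S. D. Odintsov and V. Faraoni, Phys. Rev. D {\bf 104}, 084030 (2021).
\bibitem{crossing} D. A. Yerokhin, arXiv:2607.26089; see also H. Mohseni Sadjadi, Phys. Rev. D {\bf 73}, 063525 (2006).
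\bibitem{CMC} J. L. Flores, S. Haesen and M. Ortega, Class. Quant. Grav. {\bf 27}, 145021 (2010); M. Mars, W. Simon, R. Steinbauer and C. Rossdeutscher, arXiv:2407.10602. For a first law on non-spherical marginally trapped surfaces, see R. Torres, arXiv:2603.11422.
\bibitem{shear} S. W. Hawking and J. B. Hartle, Commun. Math. Phys. {\bf 27}, 283 (1972); A. Ashtekar and B. Krishnan, Phys. Rev. D {\bf 68}, 104030 (2003).
\bibitem{Bray} H. L. Bray, Ph.D. thesis, Stanford University (1997), arXiv:0902.3241.
\bibitem{Das} S. Das, S. Shankaranarayanan and S. Sur, Phys. Rev. D {\bf 77}, 064013 (2008); N. Radicella and D. Pav\'on, Phys. Lett. B {\bf 691}, 121 (2010).
\end{thebibliography}

\end{document}
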